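# Secant varieties of osculating varieties of Veronese varieties, and fat points in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $O^s_{k,n,d}$ be the variety of $s$-secant spaces to the $k$-th osculating variety of the $d$-uple embedding of $\mathbb P^n$. Bernardi, Catalisano, Gimigliano and Idà conjectured that it is defective only when fat points force it to be. For all $k,n,s$, we express its dimension through the Hilbert function of $s$ general $(k+1)$-fat points, and so prove the conjecture, in every degree $d$ with at most one exception. There is no exception when $d\ge cn^3(k+1)$, where $c$ is an absolute constant. For each $n$ there are only finitely many exceptions with $d\ge 7(k+1)$ or with $s\ge 6^n$. An example in $\mathbb P^5$ shows that exceptions occur.

## 0. Introduction.

The forms of degree $d$ in $R=\mathbb C[x_0,\dots,x_n]$ which can be written as
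$$L_1^{d-k}F_1+\dots+L_s^{d-k}F_s,\qquad L_i\in R_1,\quad F_i\in R_k,$$
are dense in a projective variety $O^s_{k,n,d}$, a higher secant variety of the $k$-th osculating variety of the Veronese variety. Finding its dimension is a generalization of the Waring problem for forms, which is the case $k=0$, solved in [AH1].

In [BCGI1] this dimension is identified with the postulation of a scheme $Y$ with $X\subset Y\subset T$. Here $X$ and $T$ are the unions of $s$ general fat points of multiplicities $k+1$ and $k+2$. Conjecture 3.9 of that paper, recalled in 1.3, predicts that every defect of $Y$ is forced by $X$ or by $T$.

For $n=2$ the conjecture is proved in [BCGI2, Theorem 3.5], after partial results in [BF]. For $k=1$ the defective cases are classified by [BCGI2] and [AV]. For $n\ge3$ and $k\ge2$, there are results in [BCGI1] for $d=k+1$ and for $s\le n+1$. There is also the general bound of [BC1], which gives non-defectivity when $|s\ell-\binom{n+d}n|\ge \ell^2$, where $\ell=\binom{n+k}n+n$.

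We study the formula
$$\dim O^s_{k,n,d}=\min\Big\{H(X,d)+sn,\ \binom{n+d}n\Big\}-1,\tag{$*$}$$
where $H(X,\cdot)$ is the Hilbert function. Wherever it holds, it implies the conjecture and also gives the exact defect. Throughout, $n\ge2$, $k\ge1$ and $d\ge k+1$.

**Theorem A.** *For all $k,n,s$, formula $(*)$ holds in every degree $d$, except possibly the least degree of a hypersurface containing $Y$.*

**Theorem B.** *There is an absolute constant $c$ such that $(*)$ holds in each of the following cases:*

*i) $d\ge cn^3(k+1)$, or $s\ge(cn^3)^n$;*

*ii) $k+1\ge 8n^{5/2}$ and $d\ge 8n^{3/2}(k+1)$;*

*iii) $k+1\ge 2^{n+2}n^2$ and $s\ge6^n$.*

*In particular, for each $n$, formula $(*)$ fails for only finitely many $(k,d,s)$ with $s\ge 6^n$ or $d\ge7(k+1)$.*

One can take $c=2\cdot10^{12}$; we have not optimized it. Part iii) and the last assertion use the recent theorem on maximal Seshadri constants ([O], [It]).

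Theorem A is proved in Section 2. In Section 3 we show that a failure of $(*)$ produces a hypersurface with multiplicity $k+1$ along curves through general points, and that such a hypersurface has large degree. This settles large $k$. For small $k$ we prove non-defectivity directly in Section 4. Section 5 contains the proof of Theorem B and the example.

## 1. Preliminaries.

**1.1. Notation.** We work over $\mathbb C$; the dimensions in question are the same over every algebraically closed field of characteristic zero. We set
$$m=k+1,\qquad \ell=\binom{n+k}n+n,\qquad N_e=\binom{n+e}n,\qquad M_e=N_e-N_{e-1}=\binom{n-1+e}{n-1}.$$
The ring $R$ acts by differentiation, written $\circ$, on $S=\mathbb C[y_0,\dots,y_n]$. Thus $S_d$ is dual to $R_d$, and $S$ is the coordinate ring of $\mathbb P^n=\mathbb P(R_1)$. The length of a 0-dimensional scheme $A$ is $l(A)$. We call $A$ *independent* in degree $e$ if $h^1(\mathcal I_A(e))=0$.

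**1.2. Remark.** We recall the scheme $Y$ of [BCGI1, §2] in explicit form. The affine tangent space to the osculating variety at a general point $L^{d-k}F$ is
$$W=L^{d-k}R_k+L^{d-k-1}FR_1.$$
Take $L=x_0$, $P=[L]$ and $\bar F=F(0,x_1,\dots,x_n)$. Write $g\in S_d$ as $\sum y_0^{d-j}g_j(y_1,\dots,y_n)$. Then $g$ annihilates $L^{d-k}R_k$ if and only if $\operatorname{mult}_Pg\ge k+1$. It annihilates $W$ if and only if, in addition, the linear form $\bar F\circ g_{k+1}$ is zero.

For every $\bar F\ne0$ these conditions define a scheme $Z(P,F)$ of length $\ell$, independent of $d$, with
$$(k+1)P\subset Z(P,F)\subset(k+2)P.$$
Let $Y$ be the union of $s$ general schemes $Z_i=Z(P_i,F_i)$, and put $X=\bigcup(k+1)P_i$ and $T=\bigcup(k+2)P_i$. Terracini's Lemma gives $\dim O^s_{k,n,d}=H(Y,d)-1$.

Taking the linear forms $\bar F_i\circ g_{k+1}$ at the points $P_i$ gives an exact sequence
$$0\to (I_Y)_d\to (I_X)_d\xrightarrow{\ \Phi_d\ }\bigoplus_{i=1}^s\mathbb C^n .$$
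Hence the inequality $\le$ always holds in $(*)$. Equality holds if and only if $\Phi_d$ is injective or surjective.

**1.3. Remark.** The variety $O^s_{k,n,d}$ is *defective* if $H(Y,d)<\min\{s\ell,N_d\}$. Conjecture 3.9 of [BCGI1] says that this happens only in the following two cases, labelled as in Lemma 3.1 there:
$$\text{c) }\ h^1(\mathcal I_X(d))>\max\{0,s\ell-N_d\};\qquad \text{d) }\ h^0(\mathcal I_T(d))>\max\{0,N_d-s\ell\}.$$
Condition c) is equivalent to $H(X,d)+sn<\min\{s\ell,N_d\}$. So, when $(*)$ holds, $O^s_{k,n,d}$ is defective exactly in case c). Also, if $O^s_{k,n,d}$ is not defective then $(*)$ holds, since $H(X,d)+sn\le s\ell$.

**1.4. Definition.** The quadruple $(k,n,d,s)$ is *exceptional* if $(*)$ fails.

## 2. All degrees but one.

We begin with a standard use of differentiation with respect to a moving point (compare [EKL]).

**2.1. Lemma.** *Let $U\subset S_e$ be a subspace which, for general $P$, contains a nonzero form of multiplicity at least $k$ at $P$. Then, for general $P$, it contains a form of multiplicity exactly $k$ at $P$.*

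**Proof.** Over a dense open subset of an affine chart, the spaces $U_P(j)=\{u\in U:\operatorname{mult}_Pu\ge j\}$ form vector bundles $U(j)$. By hypothesis $U(j)\neq U(j+1)$ for some $j\ge k$. It is enough to show that, for $j\ge1$, this inequality implies $U(j-1)\ne U(j)$.

Take a local section of $U(j)$,
$$u_P(y)=\sum_{i\ge j}u_i(P;y-P),$$
with $u_i$ homogeneous of degree $i$ in $y-P$ and $u_j\ne0$. Its derivative with respect to the $a$-th coordinate of $P$ lies in $U$. This derivative has no terms of degree less than $j-1$, and its term of degree $j-1$ is $-\partial u_j/\partial y_a$. The latter is nonzero for some $a$. ∎

**2.2. Proposition.** *If $(I_Y)_{d-1}\ne0$, then $\Phi_d$ is surjective.*

**Proof.** Fix general $Z_2,\dots,Z_s$, and apply Lemma 2.1 to $U=(I_{Z_2\cup\dots\cup Z_s})_{d-1}$. For general $P_1$ we get a form $u\in U$ of multiplicity exactly $k$ at $P_1$, chosen independently of $F_1$. Let $u_k$ be its initial form.

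If $\lambda$ is a linear form vanishing at $P_1$, then $\lambda u\in(I_X)_d$ and
$$\Phi_d(\lambda u)=(\bar F_1\circ(\lambda u_k),0,\dots,0).$$
We claim that the endomorphism $\lambda\mapsto\bar F_1\circ(\lambda u_k)$ of $\mathbb C^n$ is injective for general $F_1$. It suffices to check this for $\bar F_1=\partial_v^k$, where $u_k(v)\ne0$. We have
$$\partial_v^k(\lambda u_k)=k!\,u_k(v)\,\lambda+k\,\lambda(v)\,\partial_v^{k-1}u_k .$$
The value of this linear form at $v$ is $(k+1)!\,u_k(v)\lambda(v)$. So, if the form is zero, we get first $\lambda(v)=0$ and then $\lambda=0$.

Thus the image of $\Phi_d$ contains the first summand for general $(Z_1,\dots,Z_s)$. By symmetry it contains every summand. ∎

**Proof of Theorem A.** Let $\alpha$ be the initial degree of $I_Y$. If $d<\alpha$, then $\Phi_d$ is injective. If $d>\alpha$, it is surjective by 2.2. ∎

**2.3. Corollary.** *If $(k,n,d,s)$ is exceptional, then $N_{d-1}\le s\ell$. In particular $d^n\le s(m+n)^n$.*

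**Proof.** By 2.2, $(I_Y)_{d-1}=0$, which gives the first inequality. For the second, use $N_{d-1}\ge d^n/n!$ and $\ell\le\binom{m+n}n\le(m+n)^n/n!$. ∎

**2.4. Remark.** If $s\le n$, the points lie on a hyperplane, so $\alpha\le k+2$. Also, the forms $L_i^{d-k}$ are a regular sequence. Hence, for every $d\ge k+3$,
$$\dim O^s_{k,n,d}=sn-1+\sum_{1\le j\le d/(d-k)}(-1)^{j-1}\binom sj N_{d-j(d-k)} .$$
In these degrees this gives the exact value of the defects estimated in [BCGI1, 3.6].

## 3. Hypersurfaces with multiple curves through general points.

**3.1. Definition.** A nonzero form $g$ has an *$m$-fold curve at $P$* if it has multiplicity at least $m$ at every point of some irreducible curve through $P$.

This is a closed condition on $([g],P)\in\mathbb P(S_d)\times\mathbb P^n$. Indeed, it says that the projection from $\{([g],P):\operatorname{mult}_Pg\ge m\}$ to $\mathbb P(S_d)$ has positive fibre dimension at $([g],P)$.

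The next lemma adapts the classical argument on contact loci of defective varieties (see [CC]).

**3.2. Lemma.** *If $(k,n,d,s)$ is exceptional, then for every set of at most $s$ points of $\mathbb P^n$ there is a form of degree $d$ with an $m$-fold curve at each of them.*

**Proof.** For $\mathbf P=([L_1],\dots,[L_s])$ put $E_{\mathbf P}=\sum L_i^{d-k}R_k$. Over the open set where these spaces have their general dimension $H(X,d)$, they form a vector bundle $\mathcal E$, of total dimension $H(X,d)+sn$. The projection $\pi:\mathcal E\to R_d$ dominates the affine cone $\widehat O$ over $O^s_{k,n,d}$. By hypothesis, $\widehat O\ne R_d$ and $\dim\widehat O<\dim\mathcal E$.

At a general point $(\mathbf P,f)$, the fibre of $\pi$ is smooth of positive dimension, and it embeds in $(\mathbb P^n)^s$. So its tangent space has nonzero projection to some factor. Since $\mathcal E$ is irreducible and $\pi$ is invariant under permutations of the points, the same holds for every factor.

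Choose $0\ne g\in S_d$ annihilating the tangent space to $\widehat O$ at the smooth point $f$. For every $(\mathbf P',f)$ in the fibre, $E_{\mathbf P'}$ is a linear space in $\widehat O$ passing through $f$. It therefore lies in that tangent space, and $g$ has multiplicity at least $m$ at each $P_i'$. Hence $g$ has an $m$-fold curve at each $P_i$.

The $s$-tuples which admit such a $g$ form a closed set, by 3.1 and the projectivity of $\mathbb P(S_d)$. We have shown that this set is dense, so it is all of $(\mathbb P^n)^s$. ∎

**3.3. Definition.** A finite set $\Gamma\subset\mathbb P^n$ is *$q$-forcing* if, for every $m\ge1$, each form with an $m$-fold curve at all points of $\Gamma$ has degree at least $qm$.

It is well known that $q^n$ suitable points of multiplicity $m$ force degree at least $qm$ (see [Ev]). With multiple curves fewer points suffice, because a point placed at a node of an auxiliary hypersurface counts twice.

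**3.4. Proposition.** *Let $G\subset\mathbb P^n$, $n\ge3$, be a hypersurface of degree $q\ge2$ whose singular locus consists of $\nu\ge0$ ordinary double points. Then there is a $q$-forcing set of $q^n-\nu$ points.*

**Proof.** The hypersurface $G$ is irreducible, since $n\ge3$ and its singularities are isolated. The forms $y_a\,\partial G/\partial y_b$ have no common zero outside the nodes, and at each node their differentials span the cotangent space. Let $G_2,\dots,G_n$ be general linear combinations of them, and let $\Gamma$ be the set $G\cap G_2\cap\dots\cap G_n$.

By Bertini's theorem the intersection is transversal away from the nodes. At a node, $G_2\cap\dots\cap G_n$ is a smooth curve with general tangent line, so the intersection multiplicity is 2. Therefore
$$|\Gamma|=q^n-\nu,\qquad \sum_{P\in\Gamma}\operatorname{mult}_PG=q^n .$$

Let $g$ have degree $d$ and an $m$-fold curve at each point of $\Gamma$. Write $g=G^jg'$ with $G\nmid g'$. If $j\ge m$, then $d\ge qm$, so assume $j<m$. At the general point of any curve, $G$ has multiplicity at most 1. Hence $g'$ has multiplicity at least $m-j$ along the given curves, and so at every point of $\Gamma$, including the nodes.

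The system $\langle G_2,\dots,G_n\rangle$ has finite base locus on $G$. Thus $n-2$ general members of it meet $\{G=g'=0\}$ in a finite scheme. Bézout's theorem gives
$$(d-jq)\,q^{n-1}\ \ge\ \sum_{P\in\Gamma}(m-j)\operatorname{mult}_PG=(m-j)\,q^n,$$
that is, $d\ge qm$. ∎

**3.5. Corollary.** *For every $n\ge2$ there is a $q$-forcing set in $\mathbb P^n$ with at most*

*a) $q^n$ points, if $q\ge2$;*

*b) $2^n-1$ points, if $q=2$;*

*c) $q^n-(q-1)^n/(2\sqrt n)$ points, if $q\ge3$ is odd.*

**Proof.** For $n=2$, take $\binom{q+1}2=q^2-\binom q2$ points lying on no curve of degree $q-1$. A form as in 3.3 is divisible by the $m$-th power of a curve through all of them. This proves the three statements in the plane.

For $n\ge3$, apply 3.4 to a smooth hypersurface for a), and to a quadric cone with one singular point for b).

For c) we use Chmutov's hypersurfaces (see [AGV]). The Chebyshev polynomial $T_q$ has $q-1$ nondegenerate critical points, half with value $1$ and half with value $-1$. Let $G$ be the closure of
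$$T_q(y_1)+\dots+T_q(y_n)=\epsilon,$$
where $\epsilon\in\{0,1\}$ has the parity of $n$. It is smooth at infinity, and its singularities are ordinary double points. Their number is
$$\binom n{\lfloor n/2\rfloor}\Big(\frac{q-1}2\Big)^n\ \ge\ \frac{(q-1)^n}{2\sqrt n}.\qquad ∎$$

**3.6. Lemma.** *Let $(k,n,d,s)$ be exceptional, and let $s\ge r(2^n-1)$. Then for any distinct points $Q_1,\dots,Q_r$ there is a nonzero form of degree $d$ with multiplicity at least $2m$ at each $Q_j$.*

**Proof.** Let $\Gamma$ be as in 3.5 b), and work in an affine chart containing $\Gamma$ and the $Q_j$. By 3.2, for each $\epsilon\ne0$ there is a polynomial $g_\epsilon$ of degree at most $d$ with an $m$-fold curve at every point of $\bigcup_j(Q_j+\epsilon\Gamma)$.

After scaling and passing to a sequence $\epsilon\to0$, we may assume that $g_\epsilon\to g\ne0$. We may also assume that the classes $[g_\epsilon(Q_j+\epsilon y)]$ converge to classes $[h_j]$. By 3.1, $h_j$ has an $m$-fold curve at each point of $\Gamma$, so $\deg h_j\ge2m$.

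Let $\mu=\operatorname{mult}_{Q_j}g$. The part of degree $\mu$ of $g_\epsilon(Q_j+\epsilon y)$ has exact order $\epsilon^\mu$, while the parts of higher degree are $O(\epsilon^{\mu+1})$. Hence $\deg h_j\le\mu$. ∎

## 4. Non-defectivity when $d$ is large with respect to $k$.

**4.1. Proposition.** *Let $k\ge2$, $d\ge2n(k+2)$ and $M_{d-k}\ge8(k+2)\ell^3$. Then $O^s_{k,n,d}$ is not defective for any $s$.*

As in [AH2], we take residuals with respect to a hyperplane until many simple points appear. The explicit bound comes from combining this with the stationarity argument of [Å], [Ne], [BC1] and [BC2].

**4.2. Notation.** Take affine coordinates $z_1,\dots,z_{n-1},y$. Let $\Pi$ be the hyperplane $y=0$, and let $\mathcal P\subset GL_{n+1}$ be its stabilizer. We write $\operatorname{Res}A$ for the residual of $A$ with respect to $\Pi$, and $\tau(A)=l(A\cap\Pi)$.

Let $Z$ be the scheme of 1.2 at the origin with $\bar F=\partial_{z_1}^k$. The monomials outside its ideal are those of degree at most $k$, together with $z_1^kz_1,\dots,z_1^kz_{n-1},z_1^ky$. So its ideal is
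$$I_0+yI_1+\dots+y^kI_k+(y^{k+1}),$$
where $I_0\subset\dots\subset I_k$ are monomial ideals of $\mathbb C[z]$. Since $k\ge2$, $I_k$ is the maximal ideal.

The colength $\ell_j$ of $I_j$ is $\binom{k-j+n-1}{n-1}$, increased by $n-1$ for $j=0$ and by $1$ for $j=1$. Thus $\sum\ell_j=\ell$. Setting $\theta=1/(k+2)$, we have $\ell_{j+1}\le(1-\theta)\ell_j$. Indeed, consecutive binomials have ratio at most $k/(k+1)$. For $n\ge3$ the added terms have ratio at most $1/2$, and for $n=2$ we have $(\ell_0,\ell_1)=(k+2,k+1)$.

For $b\in\{k-1,k\}$ and $0\le a\le b$, let $Z[a,b]$ be the scheme with ideal
$$I_a+yI_{a+1}+\dots+y^{b-a}I_b+(y^{b-a+1}).$$
Then $Z[0,k]=Z$, and $Z[k,k]$ is a simple point. Also $\operatorname{Res}Z[a,b]=Z[a+1,b]$, which is understood to be empty when $a=b$.

A *configuration* is a general union of $GL_{n+1}$-translates of $Z$, called *free*, and of $\mathcal P$-translates of the schemes $Z[a,b]$. It involves at most $2k+2$ families. If $A$ is a configuration, so is $\operatorname{Res}A$, and
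$$\tau(\operatorname{Res}A)\le(1-\theta)\tau(A).\tag{1}$$

**4.3. Lemma.** *Let $e\ge k+1$. Consider $\rho$ irreducible $\mathcal P$-stable families of schemes, each scheme having length at most $\ell$ and lying in a $(k+2)$-fat point. Let $A$ be a general union of members of these families. Let $A^+$ be obtained from $A$ by adding $\ell$ general members of each family.*

*a) If $A$ is not independent in degree $e$, then every form in $(I_{A^+})_e$ vanishes on $\Pi$.*

*b) If $l(A)>N_e+\rho\ell^2$, then every form in $(I_A)_e$ vanishes on $\Pi$.*

*If the families are stable under the full linear group, in a projective space of any positive dimension, then the forms in a) and b) are zero.*

**Proof.** Write $\langle A\rangle\subset R_e$ for the annihilator of $(I_A)_e$.

a) Each single member is independent in degree $e$. So $A=B\cup A_0$ for some member $B$ with $\langle B\rangle\cap\langle A_0\rangle\ne0$. Obtain $A_{j+1}$ from $A_j$ by adding one general member of each family. The spaces $U_j=\langle B\rangle\cap\langle A_j\rangle$ are nonzero, increasing, and of dimension at most $\ell$. Hence $U_j=U_{j+1}$ for some $j<\ell$.

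Adding one general member to $A_j$ therefore leaves $U_j$ unchanged. If we then delete an old member of the same family, the intersection is contained in $U_j$ and, by generality, has the same dimension. So it is still $U_j$. Replacing all members in turn, we find that $U_j\subset\langle A'\rangle$ for a general union $A'$ of the same type as $A_j$, chosen independently of $B$ and $A_j$.

The vectors which lie in $\langle A'\rangle$ for general $A'$ thus form a nonzero $\mathcal P$-submodule of $R_e$. It contains a nonzero vector fixed by the unipotent radical of $\mathcal P$. The space of these fixed vectors is $\langle\Pi\rangle$, which is an irreducible $\mathcal P$-module. Hence $\langle\Pi\rangle\subset\langle A_j\rangle\subset\langle A^+\rangle$. For the full linear group the submodule is all of $R_e$.

b) Discard the families with fewer than $\ell$ members in $A$, and remove $\ell$ members from each of the others. What remains has length greater than $N_e$, so it is not independent. Apply a) to it, using the remaining families. ∎

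Next we prove the case of the differential Horace lemma of [AH2] that we need.

**4.4. Lemma.** *Let $B$ be a configuration. Suppose that no nonzero form of degree $e$ on $\Pi$ vanishes on $B\cap\Pi$ and on $b$ general points. Let $A$ be $B$ together with $b$ more free schemes, and let $A'$ be $\operatorname{Res}B$ together with $b$ general $\mathcal P$-translates of $Z[0,k-1]$. Then $h^0(\mathcal I_A(e))\le h^0(\mathcal I_{A'}(e-1))$.*

**Proof.** Take $b$ general $\mathcal P$-translates of $Z$, supported at $Q_1,\dots,Q_b$. Move each of them to $y=t$ by a translation in its own coordinates $(z,y)$. Consider the forms $g_t\in S_e[[t]]$ which vanish on $B$ and on the moving schemes. By semicontinuity, their reductions $g_0$ form a space of dimension at least $h^0(\mathcal I_A(e))$.

In the coordinates at $Q_i$, write $g_t=\sum z^\alpha g_{t,\alpha}(y)$. Then
$$g_{t,\alpha}=(y-t)^{h(\alpha)}w_\alpha(t,y),\qquad h(\alpha)=\#\{j:z^\alpha\notin I_j\}.$$
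Here $h(0)=k+1$, while $h(\alpha)\le k$ for $\alpha\ne0$.

The case $\alpha=0$ gives $g_t(Q_i)\equiv0 \pmod{t^{k+1}}$ for all $i$. By hypothesis, evaluation at the $Q_i$ is injective on the forms on $\Pi$ through $B\cap\Pi$. Hence $g_t|_\Pi\equiv0\pmod{t^{k+1}}$. For $\alpha\ne0$ this forces $w_\alpha(0,0)=0$, so $y^{h(\alpha)+1}$ divides $g_{0,\alpha}$.

Thus $g_0$ vanishes on $\Pi$, and the coefficient of $z^\alpha$ in $g_0/y$ is divisible by $y^{\min\{h(\alpha),k\}}$. These are the conditions defining $Z[0,k-1]$. Since $g_0/y$ also vanishes on $\operatorname{Res}B$, it belongs to $(I_{A'})_{e-1}$. ∎

**Proof of Proposition 4.1.** It suffices to treat the values of $s$ with $|N_d-s\ell|<\ell$. By semicontinuity, we may replace $Y$ by the configuration $A_0$ of $s$ free schemes. Put $\delta=N_d-s\ell$. We must show that $h^0(\mathcal I_{A_0}(d))\le\max\{0,\delta\}$.

Put $E=(2k+2)\ell^2$. Since $\ell\ge 2k+2$, we have $E\le\ell^3$. For $e\ge d-2k-1$ we have $e\ge2(n-1)(k+2)$, and so
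$$M_{e-1}\ge(1-\theta/2)M_e,\qquad N_e\ge(k+2)M_e.\tag{2}$$

*Step 1.* We construct configurations $A_0,\dots,A_k$ such that, with $e=d-j$,
$$l(A_j)=N_e-\delta,\qquad \tau(A_j)\le M_e-2\ell^3,\qquad h^0(\mathcal I_{A_0}(d))\le h^0(\mathcal I_{A_j}(e)).$$
These conditions hold for $A_0$. Given $A_j$ with $j<k$, let $a_j\ge0$ be the largest integer such that $\tau(A_j)+a_j\ell_0\le M_e-\ell^2$. Put
$$b_j=M_e-\tau(A_j)-a_j\ell_0\le2\ell^2.$$

There are at least $a_j+b_j$ free schemes in $A_j$. Indeed, the part of $A_j$ supported on $\Pi$ has length at most $(k+1)\tau(A_j)$. Using $\ell\le(k+1)\ell_0$ and (2), we get
$$(k+1)\tau(A_j)+(a_j+b_j)\ell\le(k+1)M_e+2\ell^3\le N_e-\ell<l(A_j).$$

Specialize $a_j$ free schemes to $\mathcal P$-translates of $Z$, set aside $b_j$ others, and call the rest $B$. The trace $B\cap\Pi$ is a general union of translates of the schemes defined by $I_0,\dots,I_k$. Adding $\ell$ translates of each of these increases its length by $\ell^2$, so the total stays at most $M_e$. If the trace were not independent, this larger scheme would not be independent either, and so would lie on a nonzero form of degree $e$. That contradicts 4.3 a), applied in $\Pi$ with the full linear group.

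So the trace is independent, and Lemma 4.4 applies with $b=b_j$. Let $A_{j+1}$ be the resulting configuration $A'$. Its length is $l(A_j)-M_e=N_{e-1}-\delta$. By (1), (2) and $\theta M_e\ge8\ell^3$,
$$\tau(A_{j+1})\le(1-\theta)M_e+2\ell^3\le M_{e-1}-2\ell^3 .$$

*Step 2.* Now let $e=d-k$. We show that $(I_{\operatorname{Res}A_k})_{e-1}=0$.

Step 1 gives $l(\operatorname{Res}A_k)>N_{e-1}+E$. By (1) and (2), $\tau(\operatorname{Res}^iA_k)\le M_{e-i}$ for $1\le i\le k$. Therefore
$$l(\operatorname{Res}^iA_k)>N_{e-i}+E\qquad(1\le i\le k+1).$$
By repeated use of 4.3 b), a form in $(I_{\operatorname{Res}A_k})_{e-1}$ is $y^k$ times a form of degree $e-k-1$ through $\operatorname{Res}^{k+1}A_k$. This last configuration has only free members. So that form is zero, by 4.3 b) for the full linear group.

*Step 3.* The $a_0$ schemes specialized first have become general simple points of $\Pi$ in $A_k$. Their number satisfies $a_0\ge(M_d-2\ell^2)/\ell\ge2E$. Let $A$ be the rest of $A_k$. Since $\operatorname{Res}A=\operatorname{Res}A_k$, Step 2 shows that $(I_A)_e$ restricts injectively to $\Pi$.

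If $A$ were not independent, 4.3 a) would then give $(I_{A^+})_e=0$. This is impossible, because $l(A^+)\le N_e-\delta-E<N_e$. So $h^0(\mathcal I_A(e))=\delta+a_0$.

By the injectivity of the restriction, each general point of $\Pi$ lowers this dimension by one, until it reaches zero. Hence $h^0(\mathcal I_{A_k}(e))=\max\{0,\delta\}$. ∎

## 5. The exceptional degree, an example and a question.

We use the following result of [O], with the threshold given in [It, Theorem 1.1].

**5.1. Theorem.** *For $r\ge3^n$, the Seshadri constant of $\mathcal O_{\mathbb P^n}(1)$ at $r$ very general points is $r^{-1/n}$.*

On the blow-up, intersect an effective divisor with the $(n-1)$-th power of the corresponding nef class. This shows that a hypersurface with multiplicity at least $\mu$ at these points has degree at least $\mu r^{1/n}$.

**Proof of Theorem B.** Suppose that $(k,n,d,s)$ is exceptional.

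*Case ii).* Let $q$ be the least odd integer greater than $d/m$. Then $q>8n^{3/2}$ and $d/m\ge q-2$. Corollary 2.3 gives
$$\frac s{q^n}\ge\Big(1-\frac2q\Big)^n\Big(1-\frac nm\Big)^n\ge1-\frac{2n}q-\frac{n^2}m\ge1-\frac3{8\sqrt n}.$$
By 3.5 c) there is a $q$-forcing set $\Gamma$ with
$$\frac{|\Gamma|}{q^n}\le1-\frac{1-n/q}{2\sqrt n}\le1-\frac7{16\sqrt n}.$$
So $|\Gamma|\le s$. Lemma 3.2 now gives $d\ge qm$, a contradiction.

*Case i).* Let $c=2\cdot10^{12}$, and assume first that $d\ge cn^3m$. For $k=1$ and $d\ge4$ there are no defective cases, by [AV] and [BCGI2]. In view of case ii), we may therefore assume $3\le m<8n^{5/2}$.

We check the hypotheses of 4.1. Clearly $d\ge2n(k+2)$. Put $u=(m+n)/n$, so that $u\le9n^{3/2}$. We have $\ell\le\binom{m+n}n\le(3u)^n$ and $k+2\le nu$. Using $n\le2^{n-1}$, we get
$$8(k+2)\ell^3\le216\,nu^4\,(27u^3)^{n-1}\le216\cdot9^4\,n^7\,(27u^3)^{n-1}\le(54\cdot10^8\,u^3)^{n-1}.$$
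On the other hand $M_{d-k}\ge(d/2n)^{n-1}$. So it suffices that $d\ge108\cdot10^8\,nu^3$.

If $m\ge n$, then $nu^3=(m+n)u^2\le162\,n^3m$. If $m<n$, then $nu^3\le8n$. In both cases the required inequality holds. By 4.1, $O^s_{k,n,d}$ is not defective, so $(*)$ holds by 1.3. This is a contradiction.

If instead $s\ge(cn^3)^n$, then 3.2 and 3.5 a) give $d\ge cn^3m$, which we have just excluded.

*Case iii).* Put $r=\lfloor s/(2^n-1)\rfloor\ge3^n$ and $x=2^{-n-1}$. By 3.6, 5.1 and 2.3,
$$2^nr\le(d/m)^n\le s(1+n/m)^n\le s\exp(x/2)\le s(1+x).$$
Since $1/r\le x$, we also have
$$s<(r+1)(2^n-1)\le2^nr(1+x)(1-2x).$$
Together these give $1<(1+x)^2(1-2x)$, which is false.

Finally, fix $n$. By i), the exceptional cases have bounded $s$ and bounded $d/m$. By iii), those with $s\ge6^n$ also have bounded $m$. If $d\ge7m$ and $m\ge6n$, then 2.3 gives $s\ge6^n$. This proves the last assertion. ∎

In the range of Theorem B i), the Waring-type problem of the Introduction becomes a problem on fat points alone.

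**5.2. Corollary.** *Let $d\ge cn^3(k+1)$. A general form of degree $d$ is a sum of $s$ terms $L_i^{d-k}F_i$ if and only if $h^0(\mathcal I_X(d))\le sn$.*

The next example shows that the exception in Theorem A cannot be removed, even for the weaker statement of the conjecture. It also shows that the bound on $d$ in Theorem B cannot be made sublinear in $k$. It uses the classical pencil of cubics singular along an elliptic sextic, whose relevance to the Waring problem is shown in [COV].

**5.3. Proposition.** *Let $n=5$, $s=9$, $k=2t-1$ and $d=3t$. This quadruple is exceptional for every $t\ge36$. For $36\le t\le44$, the variety $O^9_{k,5,d}$ is defective although neither c) nor d) holds.*

**Proof.** Nine general points of $\mathbb P^5$ lie on an elliptic normal sextic $C$ ([D]). Such curves form an irreducible family of dimension 36, and we may take the points to be general on $C$. Let $D$ be their sum. The normal bundle $\mathcal N$ of $C$ has slope 9 and is semistable ([EL]), so its symmetric powers are semistable too.

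Let $0\ne g\in S_{3t}$ have multiplicity exactly $j$ along $C$. It gives a nonzero section of $\operatorname{Sym}^j\mathcal N^*\otimes\mathcal O_C(3t)$, so $j\le2t$. If $g$ has multiplicity at least $\mu\ge2t$ at the nine points, we get a nonzero section of
$$\operatorname{Sym}^j\mathcal N^*\otimes\mathcal O_C(3t)\otimes\mathcal O_C(-(\mu-j)D).$$
This bundle is semistable of slope $9(2t-\mu)$. Taking $\mu=2t+1$, we find $(I_T)_d=0$.

For $\mu=2t$ and $j<2t$, the bundle is the twist of a fixed semistable bundle of degree 0 by a general line bundle of degree 0. So it has no sections. Hence $(I_X)_d$ is the space of forms with multiplicity $2t$ along $C$.

We claim that this space has dimension $t+1$. Two different square roots of $\mathcal O_C(1)$ give two different Veronese surfaces containing $C$. Their secant varieties $G_1,G_2$ are distinct normal cubics, with multiplicity 2 along $C$. Their intersection contains the secant threefold of $C$, which has degree 9, so it equals that threefold.

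The cubic $G_1$ is swept out by the planes of the conics on its Veronese surface. These planes are the fibres of a rational map $G_1\dashrightarrow(\mathbb P^2)^*$. A general such plane meets $C$ in three non-collinear points. On it, both $g\in(I_X)_d$ and $G_2^t$ are scalar multiples of the $t$-th power of the triangle with those vertices.

So the function $g/G_2^t$ on $G_1$ comes from $(\mathbb P^2)^*$. Its only possible pole is the secant threefold of $C$, which dominates $(\mathbb P^2)^*$ and therefore is not a pole. Hence the function is constant, and $g=aG_2^t+G_1g'$ for a constant $a$. Induction on $t$ shows that $g$ is a binary form of degree $t$ in $G_1,G_2$. This proves the claim.

The space $\sum L_i^{d-k}R_k$ thus has dimension $N_d-t-1$ and depends only on $C$. Consequently
$$\dim O^9_{k,5,d}+1\le H(X,d)+36=N_d-t+35.$$
For $t\ge36$ this is less than $\min\{H(X,d)+45,N_d\}$, so the quadruple is exceptional.

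If also $t\le44$, then $9\ell\ge H(X,d)+45\ge N_d$. So the variety is defective, and c) fails by 1.3. Condition d) fails because $(I_T)_d=0$. ∎

We have not classified the exceptional quadruples. Theorem B leaves open whether a given pair $(n,s)$ with $s<6^n$ can be exceptional for infinitely many $k$. For each such $k$, Theorem A leaves only one degree to examine.

**5.4. Question.** *For which pairs $(n,s)$ are there infinitely many exceptional quadruples with $d\ge k+2$? Is $s\le2^n$ necessary?*
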